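\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rp{\R_+}
\def\Rpn{\Rp^n}
\def\one{\mathbf{1}}
\def\core{\operatorname{core}}
\def\Fix{\operatorname{Fix}}
\def\digr{\mathcal{G}}
\def\rows{\mathcal{A}}

\begin{document}

\title{The core of a monotone homogeneous map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the core of an order-preserving homogeneous map of a polyhedral cone (the intersection of the images of its powers) consists exactly of the superpositions of eigenvectors of these powers, provided that the map is weakly subadditive and Dini continuous. This contains the known descriptions of the core of a matrix in nonnegative algebra, in max algebra and on polyhedral cones, and it applies to every sublinear map. Neither hypothesis can be dropped, and the Dini condition is the exact threshold.

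For sublinear maps of the orthant we also show that the two-sided orbits are those of a monomial matrix acting on a convex cone. From this we obtain the period of the sequence of eigencones and all inclusions between them.
\end{abstract}

\maketitle

\section{Introduction}

A nonnegative matrix $A$ acts on the orthant $\Rpn$ in two familiar ways: by the usual product $Ax$, and by the max-algebraic product $(A\otimes x)_i=\max_j a_{ij}x_j$. Both actions are instances of the Bellman operator
\begin{equation}\label{e:bellman}
F_i(x)=\sup_{a\in\rows_i} a\cdot x,\qquad i=1,\ldots,n,
\end{equation}
where the $\rows_i$ are nonempty bounded sets of nonnegative row vectors. In the first case $\rows_i$ consists of the $i$th row of $A$, and in the second of the vectors $a_{ij}e_j$. Every such operator is order-preserving, homogeneous and subadditive.

We study the {\bf core} of a map $F$ of a cone $K$ into itself,
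\[
\core(F)=\bigcap_{t\geq1}F^t(K).
\]
Pullman~\cite{Pul} introduced it for nonnegative matrices, and showed that it is generated by eigenvectors of matrix powers. Tam and Schneider~\cite{TS} extended this to linear maps whose core is polyhedral, and in particular to all linear maps of polyhedral cones. Butkovi\v{c}, Schneider, Sergeev and Tam~\cite{BSST} proved the corresponding theorem in max algebra. They also found, in both algebras, the period of the sequence of eigencones of matrix powers. The action of a matrix on its max-algebraic core was examined further in~\cite{BSS}.

Our purpose is to remove linearity from these results. Pullman's argument, on which~\cite{BSST} is based, needs the images $F^t(K)$ to be finitely generated in one of the two algebras. Already for~\eqref{e:bellman} the core may be closed under neither addition nor maximum (Example~1). We work with backward orbits instead. We show that each of them is asymptotic to a sum of exponential solutions, and this gives a superposition formula for the core which reduces to the Minkowski sum in either algebra. The formula requires no convexity. It holds for all weakly subadditive Dini continuous maps of polyhedral cones.

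One would like to have the formula for all continuous order-preserving homogeneous maps. We show that this is false, even for piecewise linear maps of $\Rp^3$. We also determine the moduli of continuity, and (when every node has a loop) the patterns of dependence between coordinates, that guarantee it. We do not characterize the individual maps for which it holds.

We know of no earlier description of the core in this nonlinear setting, but much is known about forward orbits. Akian, Gaubert, Lemmens and Nussbaum~\cite{AGLN} proved that bounded orbits in a polyhedral cone converge to periodic ones, and we rely on their theorem. For the growth of the iterates of~\eqref{e:bellman} and related maps see~\cite{Bon,RW}. The closest work to our Section~\ref{s:eigencones} is the convex spectral theorem of Akian and Gaubert~\cite{AG}, continued in~\cite{AGL}. After a logarithmic change of variables, it identifies the positive eigenvectors of~\eqref{e:bellman} with a convex inf-semilattice, by restriction to critical nodes, and shows that the periods are orders of permutations. We borrow that restriction and the maximum principle behind it. What we add is the linear model, the exact period for arbitrary sets $\rows_i$, and the way in which different eigenvalues combine. Two further ideas in our proofs are classical elsewhere: the use of a Harnack inequality to separate the time variable, as for the heat equation~\cite{KT}, and the removal of summable perturbations, as in asymptotic integration~\cite{Cof}.

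Section~\ref{s:prel} introduces the class of maps, and Section~\ref{s:key} states the three key results. Main Theorem~\ref{t:core}, on the core, is proved in Section~\ref{s:core}. Main Theorem~\ref{t:model}, on sublinear maps and their eigencones, is proved in Section~\ref{s:eigencones}. Section~\ref{s:examples} contains examples, including those that prove the sharpness statements of Main Theorem~\ref{t:sharp}.

\section{Preliminaries}\label{s:prel}

\subsection{Cones, maps and eigencones}

We write $\|x\|=\max_i|x_i|$, $e_j$ for the unit vectors, $\one$ for the vector of ones, and $\wedge$, $\vee$ for the entrywise minimum and maximum. The restriction of $x$ to an index set $J$ is $x_J$; when necessary it is extended by zeros. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

By a {\em polyhedral cone} we mean a set $K=X\cap\Rpn$, where $X$ is a linear subspace containing a vector with positive entries. Its order is the entrywise one. Every pointed polyhedral cone takes this form when its facet functionals are used as coordinates. A map $F\colon K\to K$ is {\em monotone homogeneous} if $x\leq y$ implies $F(x)\leq F(y)$, and $F(\alpha x)=\alpha F(x)$ for $\alpha\geq0$. It is {\em sublinear} if, in addition, $F(x+y)\leq F(x)+F(y)$. An {\em entire orbit} is a sequence $(x(t))_{t\in\Z}$ in $K$ with $x(t+1)=F(x(t))$.

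{\em Thompson's metric} is
\[
d(x,y)=\inf\{\alpha\geq0\colon e^{-\alpha}y\leq x\leq e^{\alpha}y\}.
\]
It is finite exactly when $x$ and $y$ have the same support. On the vectors of $K$ with a given support it is complete and induces the usual topology. Monotone homogeneous maps do not increase $d$.

The {\em eigencones} are the sets $V(F,\rho)=\{x\in K\colon F(x)=\rho x\}$, which need not be convex. Put
\[
\Lambda(F)=\{\rho>0\colon V(F^k,\rho^k)\neq\{0\}\text{ for some }k\geq1\}.
\]
This set is finite. Indeed, if $0\neq v\in V(F^k,\rho^k)$, $v'\in V(F^l,\mu^l)$ and $v\leq Cv'$, then iteration gives $\rho\leq\mu$; so the support of $v$ determines $\rho$.

The next statement follows from \cite[Theorem~2.1]{AGLN}, where the periods are bounded in terms of the number of facets.

\begin{theorem}[\cite{AGLN}]\label{t:agln}
For each $n$ there is an integer $N\geq1$ with the following property. Let $T$ be a continuous monotone homogeneous map of a polyhedral cone in $\Rp^k$, $k\leq n$. If the forward orbit of $x$ is bounded, then $T^{Nt}(x)$ converges, as $t\to\infty$, to a fixed point of $T^N$. In particular, the period of every periodic point divides $N$.
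\end{theorem}

For continuous $F$ and $\rho\in\Lambda(F)$, let $P_\rho$ be the set of periodic points of $F/\rho$, and let $\sigma_\rho$ be the lcm of their periods. Let $\sigma_\Lambda$ be the lcm of all the $\sigma_\rho$ (equal to $1$ if $\Lambda(F)$ is empty). Then $\sigma_\Lambda$ divides $N$, and
\[
V(F^k,\rho^k)\subseteq P_\rho=V(F^{\sigma_\rho},\rho^{\sigma_\rho})\quad\text{for all }k\geq1.
\]

\subsection{Admissible maps}

A {\em Dini modulus} is a nondecreasing function $\omega\colon\Rp\to\Rp$ with $\omega(0)=0$ and $\int_0^1\omega(s)\,ds/s<\infty$. It tends to $0$ at $0$, and $\sum_{t\geq0}\omega(C\theta^t)<\infty$ whenever $0<\theta<1$. Sums and products of Dini moduli are Dini moduli, and so is $\omega(s^{1/k})$.

We call a monotone homogeneous map $F\colon K\to K$ {\em admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] {\em Weak subadditivity:} $F_i(y)=0$ implies $F_i(x+y)=F_i(x)$, for all $x,y\in K$ and all $i$.
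\item[(A2)] {\em Dini continuity:} $\|F(x)-F(y)\|\leq\omega_0(\|x-y\|)$ for some Dini modulus $\omega_0$ and all $x,y\in K$ of norm at most $1$.
\end{itemize}
Every sublinear map is admissible. Condition (A1) is clear, and the map is Lipschitz because $x\leq y+C\|x-y\|e$ for a fixed positive $e\in K$.

When $K=\Rpn$, let $\digr(F)$ be the graph on $\{1,\ldots,n\}$ with an edge $i\to j$ if $F_i(e_j)>0$. Then (A1) says that $F_i$ depends only on the $x_j$ with $i\to j$. Thus the class contains nonconvex maps, such as $F_i(x)=(\sum_ja_{ij}x_j^p)^{1/p}$ with $0<p<1$, and the minimum of finitely many operators~\eqref{e:bellman} that have the same graph.

\begin{lemma}\label{l:extend}
An admissible map $F\colon K\to K$ extends to a monotone homogeneous map of $\Rpn$ which satisfies, for some Dini modulus $\omega$,
\begin{equation}\label{e:quasi}
F(x+y)\leq(1+\omega(r))\bigl(F(x)+r^{-1}F(y)\bigr)\quad\text{for all }x,y\text{ and all }r>0.
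\end{equation}
\end{lemma}

\begin{proof}
We first prove~\eqref{e:quasi} on $K$. Fix $i$ and a finite set of generators of $K$. Write $x$ and $y$ as nonnegative combinations of the generators, and delete the generators at which $F_i$ vanishes. By (A1), the resulting vectors $x',y'$ satisfy $F_i(x')=F_i(x)$ and $F_i(x'+y')=F_i(x+y)$. By monotonicity, $\|x'\|\leq CF_i(x)$ and $\|y'\|\leq CF_i(y)$.

Put $a=F_i(x)+r^{-1}F_i(y)$. If $a=0$, then $F_i(x+y)=0$. Otherwise $\|x'\|\leq Ca$ and $\|y'\|\leq Cra$. Applying (A2) after division by $C(1+r)a$, we get
\[
F_i(x+y)\leq F_i(x)+C(1+r)\,\omega_0(r)\,a.
\]
This gives~\eqref{e:quasi} with $\omega(r)=C(1+r)\omega_0(r)$.

For $y\in\Rpn$ define $F_i(y)=\inf\{F_i(x)\colon x\in K,\ x\geq y\}$. This is a monotone homogeneous extension, and it inherits~\eqref{e:quasi} on taking infima.
\end{proof}

\begin{lemma}\label{l:basic}
Let $F$ be a monotone homogeneous map of $\Rpn$ satisfying~\eqref{e:quasi}.
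\begin{itemize}
\item[{\rm(i)}] There is a Dini modulus $\eta$ such that, for all $s\geq0$,
\begin{equation}\label{e:perturb}
F_i(y)\leq sF_i(x)\quad\Longrightarrow\quad F_i(x+y)\leq(1+\eta(s))F_i(x).
\end{equation}
In particular, {\rm(A1)} holds. Moreover, $F$ is continuous.
\item[{\rm(ii)}] $F_i(x)\asymp\max_{i\to j}x_j$, the empty maximum being $0$.
\item[{\rm(iii)}] Every power $F^k$ satisfies~\eqref{e:quasi} with some Dini modulus. The edges of $\digr(F^k)$ correspond to the paths of length $k$ in $\digr(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Take $r=\sqrt s$ and $\eta(s)=(1+\omega(\sqrt s))(1+\sqrt s)-1$. For $s=0$, let $r\to0$. Every $y\geq0$ close enough to $x$ satisfies $(1-\epsilon)x\leq y\leq x+\epsilon\one$, and
\[
F(x+\epsilon\one)\leq(1+\omega(\sqrt\epsilon))(F(x)+\sqrt\epsilon F(\one)).
\]
This proves continuity.

(ii): For $i\to j$ we have $F_i(x)\geq F_i(e_j)x_j$. By (A1), $F_i(x)\leq F_i(\one)\max_{i\to j}x_j$.

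(iii): By induction, $F^k(x+y)\leq(1+\omega(r))^k(F^k(x)+r^{-k}F^k(y))$. The statement on graphs follows from (ii).
\end{proof}

From now on an admissible map is extended as in Lemma~\ref{l:extend}. Its core, eigencones and entire orbits are always taken in $K$.

Some power of the Boolean matrix of $\digr(F)$ is idempotent. Fix a power $H=F^m$ with $\digr(H^2)=\digr(H)$. This graph is transitive, and Lemma~\ref{l:basic} gives the Harnack inequality
\begin{equation}\label{e:harnack}
H^2_i(x)\asymp H_i(x)\asymp\max_{i\to j}x_j\qquad(x\in\Rpn),
\end{equation}
where the edges are those of $\digr(H)$.

\section{Notation and key results}\label{s:key}

Let $F$ be admissible, and write $\sigma=\sigma_\Lambda$. The {\em superposition} of a family $v=(v_\rho)_{\rho\in\Lambda(F)}$, $v_\rho\in P_\rho$, is
\begin{equation}\label{e:phi}
\Phi(v)=\lim_{t\to\infty}F^{\sigma t}\Bigl(\sum_{\rho\in\Lambda(F)}\rho^{-\sigma t}v_\rho\Bigr).
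\end{equation}
An empty sum is $0$. We shall see that the limit exists, and that it does not change if $\sum$ is replaced by $\bigvee$. Put
\[
V^\Sigma(F^k)=\{\Phi(v)\colon v_\rho\in V(F^k,\rho^k)\text{ for all }\rho\in\Lambda(F)\}.
\]
The table shows what these objects become for a matrix.
\[
\begin{array}{lccc}
&\text{Nonnegative}&\text{Max}&\text{General}\\
\text{Map}&Ax&A\otimes x&F(x)\\
\text{Superposition}&\sum_\rho v_\rho&\bigvee_\rho v_\rho&\Phi(v)\\
\text{Sum of eigencones}&V_+^\Sigma(A^{\times k})&V_\oplus^\Sigma(A^{\otimes k})&V^\Sigma(F^k)
\end{array}
\]

\begin{maintheorem}\label{t:core}
Let $F$ be an admissible map of a polyhedral cone. Then the limit~\eqref{e:phi} exists for every family $v$, and
\[
\core(F)=V^\Sigma(F^{\sigma_\Lambda}).
\]
More precisely, for every entire orbit $x$ there is a family $v$ such that
\begin{equation}\label{e:asympt}
d\Bigl(x(t),\sum_\rho\rho^tv_\rho\Bigr)\to0\quad\text{as }t\to-\infty,\ t\in\sigma\Z.
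\end{equation}
For every family $v$ exactly one entire orbit satisfies~\eqref{e:asympt}, and it has $x(0)=\Phi(v)$.
\end{maintheorem}

For linear $F$ this is the theorem of Pullman and of Tam and Schneider for polyhedral cones. For $F(x)=A\otimes x$ it is the max-algebraic part of \cite[Main Theorem~1]{BSST}.

In the sublinear case there is a complete classification.

\begin{maintheorem}\label{t:model}
Let $F$ be a sublinear map of $\Rpn$. There are pairwise disjoint nonempty index sets $N_\rho$, permutation matrices $\Pi_\rho$ on $\R^{N_\rho}$, and eigenvectors $u_\rho\in V(F,\rho)$ positive on $N_\rho$, for $\rho\in\Lambda(F)$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] The map $\phi_\rho(v)=(v_i/(u_\rho)_i)_{i\in N_\rho}$ is an order isomorphism of $P_\rho$ onto a closed convex cone $K_\rho\subseteq\Rp^{N_\rho}$. This cone has nonempty interior, is closed under $\wedge$ and is invariant under $\Pi_\rho$. Moreover, $\phi_\rho(F(v))=\rho\Pi_\rho\phi_\rho(v)$.
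\item[{\rm(ii)}] Let $K_F=\prod_\rho K_\rho$, let $M$ be the direct sum of the matrices $\rho\Pi_\rho$, and let $\Psi(z)=\Phi((\phi_\rho^{-1}z_\rho)_\rho)$. Then $\Psi$ is a Lipschitz map of $K_F$ onto $\core(F)$, and $z\mapsto(\Psi(M^tz))_{t\in\Z}$ is a bijection of $K_F$ onto the set of entire orbits of $F$.
\item[{\rm(iii)}] $\sigma_\rho$ is the order of $\Pi_\rho$, and for all $k,l\geq1$
\begin{align*}
V(F^k,\rho^k)\subseteq V(F^l,\rho^l)&\iff\gcd(k,\sigma_\rho)\text{ divides }\gcd(l,\sigma_\rho),\\
V^\Sigma(F^k)\subseteq V^\Sigma(F^l)&\iff\gcd(k,\sigma_\Lambda)\text{ divides }\gcd(l,\sigma_\Lambda).
\end{align*}
In particular, these two sequences of cones have periods $\sigma_\rho$ and $\sigma_\Lambda$.
\end{itemize}
Conversely, given finitely many distinct $\rho>0$, with cones $K_\rho$ and permutation matrices $\Pi_\rho$ as in {\rm(i)}, there is a sublinear map whose core is $\prod_\rho K_\rho$ and which acts on it as $M$.
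\end{maintheorem}

Thus $\Lambda(F)$ is here just the set of positive eigenvalues of $F$. When the sets $\rows_i$ in~\eqref{e:bellman} are finite, Theorem~\ref{t:cyclicity} identifies $\sigma_\rho$ with the cyclicity of a graph. That graph specializes to the two different graphs used in~\cite{BSST}, so \cite[Main Theorem~2]{BSST} is also a special case.

The last key result shows that the hypotheses of Main Theorem~\ref{t:core} are the right ones.

\begin{maintheorem}\label{t:sharp}
\begin{itemize}
\item[{\rm(i)}] There is a piecewise linear monotone homogeneous map $F$ of $\Rp^3$ for which all eigenvectors of all powers of $F$ lie in a two-dimensional $F$-invariant convex cone, while $\core(F)$ is not contained in that cone.
\item[{\rm(ii)}] Let $\omega\colon[0,1]\to\Rp$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1\omega(s)\,ds/s=\infty$. The same failure occurs for a monotone homogeneous map of $\Rp^3$ that satisfies {\rm(A1)} and has modulus of continuity $O(\omega)$ on the unit cube.
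\item[{\rm(iii)}] Let $\digr\subseteq\mathcal D$ be graphs on $\{1,\ldots,n\}$, where $\digr$ has a loop at every node. Consider the Lipschitz monotone homogeneous maps $F$ of $\Rpn$ with $\digr(F)=\digr$ such that $F_i$ depends only on the $x_j$ with $(i,j)\in\mathcal D$. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] For each such $F$, every point of $\core(F)$ equals $\lim_{t\to\infty}F^{kt}(\sum_\rho\rho^{-kt}v_\rho)$ for some $k$ and some $v_\rho\in V(F^k,\rho^k)$, $\rho\in\Lambda(F)$.
\item[{\rm(b)}] For each edge $(i,j)$ of $\mathcal D$ there is a path from $i$ to $j$ in $\digr$.
\end{itemize}
\end{itemize}
\end{maintheorem}

\section{The core}\label{s:core}

Throughout this section $F$ is admissible, and $H=F^m$ is as in~\eqref{e:harnack}.

\subsection{Basics}

The first lemma adapts \cite[Lemma~2.3]{Pul}.

\begin{lemma}\label{l:orbits}
A vector belongs to $\core(F)$ if and only if it is the value at time $0$ of an entire orbit.
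\end{lemma}

\begin{proof}
The ``if'' part is clear. For the converse, note that $\core(F)=\core(H)$. By (A1) for $H^t$, the generators of $K$ annihilated by $H^t$ can be deleted from any preimage. Hence every $x\in H^t(K)$ has a preimage of norm at most $C_t\|x\|$, and $H^t(K)$ is closed.

Let $x\in\core(H)$. The sets $\{y\in H^t(K)\colon H(y)=x\}$, $t\geq1$, are nonempty, closed and nested. They are bounded, since $y\leq CH(y)$ for $y\in H(K)$ by~\eqref{e:harnack}. So $x$ has a preimage in $\core(H)$. Repeating this gives an entire orbit of $H$, and hence one of $F$.
\end{proof}

\begin{proposition}\label{p:super}
Let $v_\rho\in P_\rho$ for $\rho\in\Lambda(F)$, and put $w(t)=\sum_\rho\rho^tv_\rho$ for $t\in\sigma\Z$. The limit~\eqref{e:phi} exists, and there is an entire orbit $x$ with $x(0)=\Phi(v)$ that satisfies~\eqref{e:asympt}. An entire orbit that satisfies~\eqref{e:asympt} along some subsequence coincides with $x$. All this remains true, with the same $x$, if $\sum$ is replaced by $\bigvee$.
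\end{proposition}

\begin{proof}
Choose $\theta<1$ such that $\rho/\mu\leq\theta$ whenever $\rho<\mu$ in $\Lambda(F)$. Fix $i$, and let $t\leq0$ be a multiple of $\sigma$. If all $v_\rho$ vanish at $i$, then $F^\sigma_i(w(t))=0=w_i(t+\sigma)$ by (A1) for $F^\sigma$.

Otherwise let $\rho$ be least with $(v_\rho)_i>0$. For $\mu<\rho$ we have $F_i^\sigma(v_\mu)=0$, so these terms of $w(t)$ do not affect $F_i^\sigma(w(t))$. The terms with $\mu>\rho$ have norm at most $C\theta^{|t|}\rho^t$. By~\eqref{e:perturb} for $F^\sigma$,
\[
1\leq\frac{F_i^\sigma(w(t))}{\rho^{t+\sigma}(v_\rho)_i}\leq1+\eta(C\theta^{|t|}).
\]
We also have
\[
1\leq\frac{w_i(t)}{\rho^t(v_\rho)_i}\leq1+C\theta^{|t|}.
\]
Therefore the numbers $\delta(t)=d(F^\sigma(w(t)),w(t+\sigma))$, for negative $t\in\sigma\Z$, are summable.

Since $F$ does not increase $d$, for each $t\in\Z$ the sequence $F^{t-s}(w(s))$ is $d$-Cauchy as $s\to-\infty$ in $\sigma\Z$. Its limits $x(t)\in K$ form an entire orbit with $x(0)=\Phi(v)$. For nonpositive $t\in\sigma\Z$ we have $d(x(t),w(t))\leq\sum_{s<t}\delta(s)$, which gives~\eqref{e:asympt}.

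For two entire orbits, $d(x(t),x'(t))$ is nonincreasing in $t$, and this gives uniqueness. Finally, the last display shows that $d(w(t),\bigvee_\rho\rho^tv_\rho)\to0$ as $t\to-\infty$.
\end{proof}

\subsection{Backward growth rates}

In the rest of this section $x$ is an entire orbit of $H$, and edges refer to $\digr(H)$. By~\eqref{e:harnack},
\begin{equation}\label{e:harnack2}
x_i(t)\asymp x_i(t+1)\asymp\max_{i\to j}x_j(t)\qquad(t\in\Z).
\end{equation}
In particular, each coordinate is either always positive or identically zero. We say that a sequence has {\em rate} $\lambda\in(0,\infty)$ if it is $\asymp\lambda^t$ for $t\leq0$, and that the zero sequence has rate $\infty$. The rate of a maximum of sequences is the least of their rates.

\begin{proposition}\label{p:rates}
Every coordinate $x_i$ has a rate $\lambda_i$, and $\lambda_i=\min_{i\to j}\lambda_j$ {\rm(}the empty minimum being $\infty${\rm)}.
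\end{proposition}

\begin{proof}
The second claim follows from the first and~\eqref{e:harnack2}. For the first, fix $i$ and put
\[
Q=\{j\colon i\to j\text{ and }j\to i\},\qquad D=\{j\colon i\to j\}\setminus Q.
\]
The graph is transitive, so by induction along its strongly connected components we may assume that the coordinates in $D$ have rates. Then $h(t)=\max_{j\in D}x_j(t)$ has a rate $\lambda$. If $Q$ is empty, then $x_i$ has rate $\lambda$ by~\eqref{e:harnack2}.

Suppose that $Q$ is nonempty and that $x_i$ is not zero. Then $i\in Q$, and the edges from each node of $Q$ go to exactly the nodes of $Q\cup D$. The continuous map $y\mapsto H(y)_Q$ of $\Rp^Q$ sends nonzero vectors to positive ones. By Brouwer's theorem it has a positive eigenvector $u$, with an eigenvalue $r>0$. Put
\[
a(t)=\min_{k\in Q}\frac{x_k(t)}{u_k},\qquad b(t)=\max_{k\in Q}\frac{x_k(t)}{u_k}.
\]
By~\eqref{e:harnack2}, $a(t)\asymp b(t)\asymp x_i(t)$ and $h(t)\leq Cb(t)$. Monotonicity gives $a(t+1)\geq ra(t)$, so
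\begin{equation}\label{e:upper}
b(t)\leq Cr^t\qquad(t\leq0).
\end{equation}
On $Q\cup D$ we have $x(t)\leq b(t)u+x(t)_D$. Hence~\eqref{e:perturb} for $H$ gives
\begin{equation}\label{e:step}
b(t+1)\leq r\,b(t)\bigl(1+\eta(Ch(t)/b(t))\bigr).
\end{equation}
If
\begin{equation}\label{e:series}
\sum_{t<0}\eta(Ch(t)/b(t))<\infty,
\end{equation}
then iterating~\eqref{e:step} gives $b(t)\geq cr^t$ for $t\leq0$, and $x_i$ has rate $r$. This covers the case $\lambda=\infty$.

Let $\lambda<\infty$, and put $q(t)=b(t)/\lambda^t$ for $t\leq0$. Then $q(t)\geq c$. If $q$ is bounded, then $x_i$ has rate $\lambda$. Suppose that $q$ is unbounded. By~\eqref{e:upper} we have $r<\lambda$. Fix $\theta$ with $r/\lambda<\theta<1$. Since $h(t)/b(t)\leq C/q(t)$, by~\eqref{e:step} there is $R$ such that
\[
q(t)\geq R\quad\Longrightarrow\quad q(t+1)\leq\theta q(t).
\]
By~\eqref{e:harnack2}, we always have $q(t+1)\leq C_1q(t)$, with some $C_1\geq1$. Thus once $q$ is at most $C_1R$, it remains so up to time $0$.

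Choose $t_0$ with $q(t_0)>C_1R$. Then $q(t)>C_1R$ for all $t\leq t_0$, and therefore $q(t)\geq\theta^{t-t_0}R$ for these $t$. So $h(t)/b(t)\leq C\theta^{|t|}$, and the Dini condition gives~\eqref{e:series}.
\end{proof}

\subsection{Recovering the eigenvectors}

Let $N$ be as in Theorem~\ref{t:agln}.

\begin{proposition}\label{p:profile}
Let $\lambda$ be a finite rate of some coordinate of $x$. Put $J=\{i\colon\lambda_i=\lambda\}$ and $L=\{i\colon\lambda_i\geq\lambda\}$. There is $v\in V(H^N,\lambda^N)$ which is positive on $J$, vanishes on $L\setminus J$, and satisfies
\[
v_L=\lim_{t\to-\infty}\lambda^{-Nt}x(Nt)_L.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:rates}, no edge leaves $L$ or $L\setminus J$, and every node of $J$ has an edge into $J$. So there is a continuous monotone homogeneous map $T$ of $\Rp^L$ with $T(y_L)=\lambda^{-1}H(y)_L$ for all $y\in\Rpn$. It sends vectors with support $J$ to vectors with support $J$.

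1. {\em A summable error.} Put $y(t)=\lambda^{-t}x(t)_J$. For $t\leq0$ these vectors lie in a compact set $Y$ of vectors with support $J$. The sequence $\lambda^{-t}x(t)_L$ is an orbit of $T$, and it differs from $y(t)$ by $O(\theta^{|t|})$, for some $\theta<1$. By~\eqref{e:perturb},
\[
d(T(y(t)),y(t+1))\leq\eta(C\theta^{|t|})\qquad(t<0).
\]
Let $\epsilon(t)=\sum_{s<t}\eta(C\theta^{|s|})$. Then $\epsilon(t)\to0$ as $t\to-\infty$, and
\begin{equation}\label{e:shadow}
d(T^{t-s}(y(s)),y(t))\leq\epsilon(t)\qquad(s\leq t\leq0).
\end{equation}

2. {\em Convergence.} Choose $t_k\to-\infty$ such that $y(Nt_k)\to p\in Y$. For fixed $j\geq0$, \eqref{e:shadow} shows that $d(T^j(p),y(Nt_k+j))\to0$ as $k\to\infty$. Hence $T^j(p)\in Y$. By Theorem~\ref{t:agln}, $T^{Nj}(p)$ converges to some $z\in Y$ with $T^N(z)=z$. For fixed $t\leq0$ and large $k$,
\[
d\bigl(T^{N(t-t_k)}(p),y(Nt)\bigr)\leq d(p,y(Nt_k))+\epsilon(Nt).
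\]
Letting $k\to\infty$, we get $d(z,y(Nt))\leq\epsilon(Nt)$. Therefore $\lambda^{-Nt}x(Nt)_L\to z$ as $t\to-\infty$.

3. {\em Extension to an eigenvector in $K$.} The projection of $K$ on $\R^L$ is polyhedral, hence closed. So there is $g\in K$ with $g_L=z$. For $t\leq0$, the entries of $\lambda^{-t}x(t)$ are bounded away from zero on $J$ and outside $L$, while $g$ vanishes on $L\setminus J$. Thus $\lambda^tg\leq Cx(t)$, with $C$ independent of $t\leq0$. Taking $t=-k$ and applying $H^k$ gives
\[
\lambda^{-k}H^k(g)\leq Cx(0)\qquad(k\geq0).
\]
By Theorem~\ref{t:agln}, $\lambda^{-Nk}H^{Nk}(g)$ converges to some $v\in V(H^N,\lambda^N)$. Since $T^N(z)=z$, we have $v_L=z$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:core}]
Let $\xi$ be an entire orbit of $F$, and put $x(t)=\xi(mt)$. For each finite rate $\lambda$ of $x$, let $\rho=\lambda^{1/m}$ and let $v_\rho$ be the vector given by Proposition~\ref{p:profile}. Then $\rho\in\Lambda(F)$ and $v_\rho\in P_\rho$. Put $v_\rho=0$ for all other $\rho\in\Lambda(F)$.

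If $\lambda_i=\infty$, then all the $v_\rho$ vanish at $i$. If $\lambda_i=\rho^m$, then $(v_\mu)_i=0$ for $\mu<\rho$, and $\mu^t=o(\rho^t)$ as $t\to-\infty$ for $\mu>\rho$. Therefore
\[
\frac{\sum_\mu\mu^{mNt}(v_\mu)_i}{\xi_i(mNt)}\to1\quad\text{as }t\to-\infty.
\]
So $\xi$ satisfies~\eqref{e:asympt} along the multiples of $mN$, which are multiples of $\sigma$. By Proposition~\ref{p:super}, it satisfies~\eqref{e:asympt} in full, and $\xi(0)=\Phi(v)$. The remaining claims follow from Lemma~\ref{l:orbits} and Proposition~\ref{p:super}.
\end{proof}

\section{Eigencones of sublinear maps}\label{s:eigencones}

In this section $F$ is a sublinear map of $\Rpn$.

\subsection{One eigenvalue}

\begin{proof}[Proof of Main Theorem~\ref{t:model}{\rm(i)}]
Fix $\rho\in\Lambda(F)$. Dividing $F$ by $\rho$, assume that $\rho=1$. Put $E=F^{\sigma_\rho}$, $P=P_\rho$ and $S=\{x\in\Rpn\colon E(x)\leq x\}$. Then $S$ is a convex cone closed under $\wedge$, and $P\subseteq S$. For $x\in S$ the vectors $E^t(x)$ lie in $S$ and decrease to a limit $R(x)\in P$.

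1. {\em The vector $u_\rho$.} For $v,v'\in P$ we have $R(v+v')\geq v\vee v'$. So some $v\in P$ has a support $U=U_\rho$ containing the supports of all vectors of $P$. The vector $y=\sum_{j=0}^{\sigma_\rho-1}F^j(v)$ satisfies $F(y)\leq y$, and $F^t(y)\geq v$ for all $t$. Hence $u=u_\rho=\lim_tF^t(y)$ is a fixed point of $F$ with support $U$.

2. {\em Restriction.} Here we follow the idea of~\cite{AG}. Let
\[
I=I_\rho=\{i\in U\colon E_i(x)=x_i\text{ for all }x\in S\}.
\]
For $x\in S$ we have $R(x)_I=x_I$. So $P$ and $S$ have the same projection on $\R^I$, and it is a convex cone closed under $\wedge$.

For each $i\in U\setminus I$ choose a vector of $S$ for which the $i$th inequality is strict, and add all these vectors to $u$. This gives $s\in S$ which is positive on $U$ and has $E_i(s)<s_i$ for all $i\in U\setminus I$.

We claim that $v,v'\in P$ and $v_I\leq v'_I$ imply $v\leq v'$. Let $\beta\geq0$ be least with $v\leq v'+\beta s$, and suppose that $\beta>0$. Then $v_i<v'_i+\beta s_i$ for $i\in I$ by assumption. The same holds for $i\in U\setminus I$, because $v=E(v)\leq v'+\beta E(s)$. As $v$ vanishes outside $U$, the number $\beta$ can be decreased, a contradiction. This proves the claim, and shows that $I$ is nonempty.

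3. {\em Coordinates.} Let $W\subseteq\R^I$ be the linear span of the vectors $(v_i/u_i)_{i\in I}$, $v\in P$. It contains $\one$. It is closed under $\wedge$, by the identity
\begin{equation}\label{e:lattice}
(a-b)\wedge0=(a\wedge b)-b.
\end{equation}
Such a subspace consists of all the functions that are constant on the blocks of some partition of $I$. Let $N_\rho$ contain one index from each block. Then $\phi=\phi_\rho$ is an order isomorphism of $P$ onto a convex cone $K_\rho$ which is closed under $\wedge$ and spans $\R^{N_\rho}$. Comparing $v$ with $R(v'+\alpha u)$, we get
\begin{equation}\label{e:lip}
\phi(v)\leq\phi(v')+\alpha\one\quad\Longrightarrow\quad v\leq v'+\alpha u\qquad(\alpha\geq0).
\end{equation}
Since $P$ is closed, it follows that $K_\rho$ is closed.

4. {\em The action of $F$.} The map $f=\phi\circ F\circ\phi^{-1}$ of $K_\rho$ is monotone and homogeneous, and $f^{\sigma_\rho}$ is the identity. It is subadditive, because $\phi(v)+\phi(v')=\phi(R(v+v'))$ and $F(R(v+v'))\leq F(v)+F(v')$. Its inverse, being a power of $f$, is also monotone and subadditive. Hence
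\[
f(a)+f(b)=f\bigl(f^{-1}(f(a)+f(b))\bigr)\leq f(a+b).
\]
So $f$ is additive, and it extends to a linear bijection of $\R^{N_\rho}$. As an order automorphism of $K_\rho$ it preserves $\wedge$ there, and by~\eqref{e:lattice} it does so everywhere. A linear bijection preserving $\wedge$ is a nonnegative monomial matrix. Since $f(\one)=\one$, it is a permutation matrix $\Pi_\rho$.

5. {\em Disjointness.} Let $\mu<\rho$ in $\Lambda(F)$. Then $u_\mu$ belongs to the cone $S$ defined for $\rho$, with strict inequality at every index of $U_\mu$. Hence
\begin{equation}\label{e:disjoint}
N_\rho\cap U_\mu=\emptyset\qquad(\mu<\rho).
\end{equation}
As $N_\mu\subseteq U_\mu$, the sets $N_\rho$ are pairwise disjoint.
\end{proof}

\subsection{The linear model, inclusion and divisibility}

\begin{proof}[Proof of the rest of Main Theorem~\ref{t:model}]
(ii): By subadditivity, if $v_\rho\leq v'_\rho+\alpha u_\rho$ for all $\rho$, then $\Phi(v)\leq\Phi(v')+\alpha\sum_\rho u_\rho$. With~\eqref{e:lip}, this shows that $\Psi$ is Lipschitz.

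Let $x$ be the entire orbit attached to the family $v=(\phi_\rho^{-1}z_\rho)_\rho$ by~\eqref{e:asympt}. We have
\[
\bigvee_\rho\rho^tF(v_\rho)\leq F\Bigl(\sum_\rho\rho^tv_\rho\Bigr)\leq\sum_\rho\rho^tF(v_\rho).
\]
By Proposition~\ref{p:super}, the orbit $t\mapsto x(t+1)$ is therefore the one attached to the family $(F(v_\rho))_\rho$, which corresponds to $Mz$. Since $M$ is a bijection of $K_F$, we get $x(t)=\Psi(M^tz)$ for all $t\in\Z$.

By Main Theorem~\ref{t:core}, all entire orbits and all points of the core arise in this way. For $i\in N_\rho$, \eqref{e:asympt} and~\eqref{e:disjoint} give $(v_\rho)_i=\lim_{t\to\infty}\rho^{\sigma t}x_i(-\sigma t)$. So the orbit determines $z$.

(iii): The map $\phi_\rho$ carries $V(F^k,\rho^k)$ onto $K_\rho\cap\Fix(\Pi_\rho^k)$. Averaging an interior point of $K_\rho$ over the powers of $\Pi_\rho$ gives an interior point fixed by $\Pi_\rho$. Hence this intersection spans $\Fix(\Pi_\rho^k)$. It follows that $\sigma_\rho$ is the order of $\Pi_\rho$, and that the first inclusion in (iii) is equivalent to $\Fix(\Pi_\rho^k)\subseteq\Fix(\Pi_\rho^l)$. On a cycle of length $\ell$, the latter holds if and only if $\gcd(k,\ell)$ divides $l$. The lcm of the numbers $\gcd(k,\ell)$ over all cycles is $\gcd(k,\sigma_\rho)$, and this proves the first equivalence.

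For the second, it is now enough to show that $V^\Sigma(F^k)\subseteq V^\Sigma(F^l)$ implies $V(F^k,\rho^k)\subseteq V(F^l,\rho^l)$ for each $\rho$. Let $y\in V(F^k,\rho^k)$. It is the superposition of a family with the single member $y$, so $y=\Phi(v)$ for some $v_\mu\in V(F^l,\mu^l)$. From~\eqref{e:phi},
\[
\bigvee_\mu v_\mu\leq y\leq\sum_\mu v_\mu.
\]
The first inequality forces $v_\mu=0$ for $\mu>\rho$. Applying $(F/\rho)^{\sigma t}$ to the second and letting $t\to\infty$ gives $y\leq v_\rho$. Hence $y=v_\rho\in V(F^l,\rho^l)$.

For the converse statement, let $K'=\prod_\rho K_\rho$. This cone is closed, is closed under $\wedge$, and contains a positive vector. So for every nonnegative $x$ there is a least vector $Q(x)\in K'$ above $x$. The map $Q$ is sublinear, and $x\mapsto MQ(x)$ has image $K'$ and equals $M$ on $K'$.
\end{proof}

\subsection{The period as a cyclicity}

Let $F$ be given by~\eqref{e:bellman} with finite sets $\rows_i$. A {\em selection} is a matrix whose $i$th row belongs to $\rows_i$ for each $i$. For $\rho\in\Lambda(F)$, take the diagonal blocks of the Frobenius normal forms of all selections, and keep those with Perron root $\rho$ and with nodes in $U_\rho$. We call the union of their graphs the {\em critical graph} of $\rho$. Its {\em cyclicity} is the lcm, over its strongly connected components, of the gcd of their cycle lengths.

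For a matrix $A$, in either algebra, $U_\rho$ is the set of nodes having access to a spectral class with root $\rho$ (see \cite[Sections~2 and~6]{BSST}). For $F(x)=Ax$ our graph is therefore the union of these spectral classes. For $F(x)=A\otimes x$ the nonzero blocks are elementary cycles, and we get the max-algebraic critical graph associated with $\rho$.

The next theorem is a multiplicative counterpart of results on Markov decision processes with finitely many actions~\cite{SF,AG}. The scaling in its proof extends the strict visualization of~\cite{SSB}.

\begin{theorem}\label{t:cyclicity}
If all $\rows_i$ are finite, then $\sigma_\rho$ is the cyclicity of the critical graph of $\rho$.
\end{theorem}

\begin{proof}
Assume that $\rho=1$. Since $F(u_\rho)=u_\rho$, no selection has an edge into $U_\rho$ from outside. So we may restrict everything to $U_\rho$, and assume that $u_\rho$ is positive.

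Take a point in the relative interior of the polyhedral cone $\{x\geq0\colon F(x)\leq x\}$. It is positive, and after a diagonal similarity it equals $\one$. Call a pair $(i,a)$ with $a\in\rows_i$ {\em tight} if $a\cdot\one=1$. For tight pairs, $a\cdot x=x_i$ on the whole cone. Consequently, if $h_i-a\cdot h\geq0$ for all tight pairs, then all these inequalities are equalities: consider $\one+\epsilon h$. By Stiemke's theorem of the alternative, there are $\alpha_{i,a}>0$ with
\begin{equation}\label{e:flow}
\sum_{(i,a)\text{ tight}}\alpha_{i,a}(y_i-a\cdot y)=0\quad\text{for all }y.
\end{equation}
Let $\Gamma$ be the graph formed by the edges $(i,j)$ such that $a_j>0$ for some tight pair $(i,a)$. By~\eqref{e:flow}, the weights $\sum_a\alpha_{i,a}a_j$ form a positive circulation on $\Gamma$. So $\Gamma$ is a disjoint union of nontrivial strongly connected graphs.

This graph is the critical graph. Indeed, an irreducible substochastic block with Perron root $1$ is stochastic, so its rows are tight. Conversely, given a tight pair $(i,a)$, select $a$ at $i$. At each other node of the component of $i$, select a tight row with an edge leading one step closer to $i$. The nodes accessible from $i$ then form an irreducible stochastic block.

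Let $W$ be the space of functions on the nodes of $\Gamma$ that are constant on its cyclic classes. Define $\tau\colon W\to W$ by $(\tau g)_i=g_j$, where $(i,j)$ is any edge of $\Gamma$. The order $\gamma$ of $\tau$ is the cyclicity of $\Gamma$. The theorem follows from three facts about the restriction of $P_\rho$ to the nodes of $\Gamma$.

{\em It maps into $W$ and carries $F$ to $\tau$.} Along a periodic orbit, $x_i(t+1)\geq a\cdot x(t)$ for tight pairs. Summing~\eqref{e:flow} with $y=x(t)$ over a period shows that equality holds. Hence $x_i(t+1)^2\leq\sum_ja_jx_j(t)^2$. Summing~\eqref{e:flow} for the squared entries shows that equality holds here too. Thus $x_i(t+1)=x_j(t)$ for every edge $(i,j)$ of $\Gamma$. Two nodes of a cyclic class have paths of equal length to a common node, so they carry the same value.

{\em It is injective.} Let two periodic orbits $x,x'$ agree on $\Gamma$, and let $\beta\geq0$ be least with $x(t)\leq x'(t)+\beta\one$ for all $t$. Then $x(t+1)\leq x'(t+1)+\beta F(\one)$, and $F_i(\one)<1$ outside $\Gamma$. Hence $\beta=0$, and $x=x'$ by symmetry.

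{\em Its image is a neighbourhood of $\one$ in $W$.} For small $g\in W$, extended by zeros, we have $F(\one+g)\leq\one+\tau g$. By induction, $F^t(\one+g)\leq\one+\tau^tg$, and the tight rows give equality on $\Gamma$. So $F^{\gamma t}(\one+g)$ decreases to a periodic point that equals $\one+g$ on $\Gamma$.

Therefore the order of $F$ on $P_\rho$ is $\gamma$.
\end{proof}

\section{Examples}\label{s:examples}

Examples 2--4 prove Main Theorem~\ref{t:sharp}. In each of them $F(x)\geq x/2$. So the sets $F^t(\Rpn)$ are closed, and every limit point of a sequence $F^t(y_t)$, $t\to\infty$, belongs to the core.

\medskip
\noindent{\em Example 1: a curved core.} The map $F(x)=(2x_1,\,x_2,\,\sqrt{x_1^2+x_2^2})$ is sublinear. Its eigenvectors with positive eigenvalues are $v_2=(a,0,a/2)$ and $v_1=(0,b,b)$, and
\[
\Phi(v)=\bigl(a,\,b,\,\sqrt{a^2/4+b^2}\bigr).
\]
The core consists of these points, for $a,b\geq0$. It is neither a convex cone nor a max cone, whereas $K_F=\Rp^2$ and $M$ is diagonal.

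\medskip
\noindent{\em Example 2: proof of Main Theorem~\ref{t:sharp}{\rm(i)}.} Take
\[
F(x)=\bigl(x_1,\ x_2\vee x_3\vee(x_1\wedge2x_2),\ x_2\vee x_3\vee(x_1\wedge2x_3)\bigr).
\]
The cone $\{x\geq0\colon x_2=x_3\}$ is invariant. Let $x$ be an eigenvector of a power of $F$, and put $b=x_2\vee x_3$. If $0<b<x_1$, then the eigenvalue is $1$. But $b$ increases strictly at the first step and never decreases, which is impossible. If $b\geq x_1$ or $b=0$, then $F(x)=(x_1,b,b)$ is a fixed point, so $x_2=x_3$.

On the other hand, $x(t)=(1,2^{t-1},2^{t-2})$, $t\leq0$, is a backward orbit. Hence $(1,1/2,1/4)\in\core(F)$.

\medskip
\noindent{\em Example 3: proof of Main Theorem~\ref{t:sharp}{\rm(ii)}.} Normalize $\omega(1)=1$, and put $\omega(s)=1$ for $s>1$. Let $p(x_1,x_2)=x_2\,\omega(x_1/x_2)$, with $p(x_1,0)=0$. This function is homogeneous, and it is nondecreasing and concave in each variable. So on the unit square a change of $\delta$ in $x_1$ changes $p$ by at most $p(\delta,1)=\omega(\delta)$. A change of $\delta$ in $x_2$ changes it by at most $p(x_1,\delta)\leq\delta\leq\omega(\delta)$. Define
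\[
F_1(x)=3x_1,\qquad F_2(x)=x_1+x_2+p(x_1,x_2).
\]
The ratio $s=x_1/x_2$ evolves by $f(s)=3s/(1+s+\omega(s))$. The function $f$ is continuous and increasing, and it fixes $0$ and $1$. It satisfies $f(s)>s$ for $0<s<1$, and $f(s)<s$ for $s>1$.

Define $s_k\in(0,1)$ and $a_k$ by
\[
s_0=\tfrac12,\quad f(s_k)=s_{k-1},\qquad a_0=1,\quad a_k=\frac{a_{k-1}}{1+s_k+\omega(s_k)}.
\]
Then $(F_1,F_2)$ sends $(s_ka_k,a_k)$ to $(s_{k-1}a_{k-1},a_{k-1})$. Since $s_k\geq3^{-k}/2$ and the Dini integral diverges, $\sum_k\omega(s_k)=\infty$. Hence $a_k$ decreases to $0$. Now put
\[
F_3(x)=x_3+\sum_{k\geq1}\frac{2^{-k}}{k}\max(x_2-a_kx_3,\,0).
\]
This function is Lipschitz and homogeneous. It is monotone because $\sum_k2^{-k}a_k/k\leq1$. The map $F$ satisfies (A1), since $F_1(e_1)$, $F_2(e_1)$, $F_2(e_2)$, $F_3(e_2)$ and $F_3(e_3)$ are positive. The cone $\{x\geq0\colon x_1=x_2\}$ is invariant.

Let $x$ be an eigenvector of a power of $F$. If $x_1>0$, then $x_2>0$, and the behaviour of $f$ gives $x_1=x_2$. If $x_1=0<x_2$, then the eigenvalue is $1$. But $F_3(x)>x_3$ because $a_k\to0$, and the third coordinate never decreases, which is impossible. So $x_1=x_2$ in all cases.

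Finally, $F^t(s_ta_t,a_t,1)=(1/2,1,b_t)$, where
\[
1\leq b_t\leq1+\sum_{k\geq1}\frac{2^{-k}}{k}\sum_{j\geq1}\max(a_j-a_k,0)\leq2.
\]
Hence $\core(F)$ contains a point of the form $(1/2,1,b)$.

\medskip
\noindent{\em Example 4: proof of Main Theorem~\ref{t:sharp}{\rm(iii)}.} Suppose that (b) holds. Then $F^n_i$ depends only on the $x_j$ with $j$ accessible from $i$ in $\digr$. Because of the loops, $F^n_i(e_j)>0$ for all these $j$. So $F^n$ is admissible, and Main Theorem~\ref{t:core} applied to $F^n$ gives (a).

Suppose that $(i,j)\in\mathcal D$ and that $j$ is not accessible from $i$ in $\digr$. Let $B_l(x)=\frac12\max_{l\to h}x_h$, using the edges of $\digr$, and define
\[
F_i(x)=B_i(x)\vee(x_j\wedge2x_i),\qquad F_j(x)=B_j(x)\vee x_j,\qquad F_l=B_l\quad(l\neq i,j).
\]
This map belongs to the class considered. As $\|F(x)\|\leq\|x\|$, every $\rho\in\Lambda(F)$ is at most $1$. Let $A_i$ and $A_j$ be the sets of nodes accessible from $i$ and $j$, respectively.

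Start from $e_j+2^{-t-1}e_i$. For $t$ steps the $j$th entry remains $1$, while the $i$th entry is the largest one in $A_i$ and doubles at each step. So the core contains a point $y$ with $y_j=1$ and $y_i=1/2$.

Suppose that $y=\lim_tF^{kt}(\sum_\rho\rho^{-kt}v_\rho)$ as in (a). If $v_\rho$ vanishes at a node, then it vanishes at every node accessible from it. Since $F_j(x)\geq x_j$, the vectors $v_\rho$ with $\rho<1$ vanish on $A_j$. The coordinates in $A_j$ evolve independently of the others, so $(v_1)_j=y_j=1$. Vanishing on $A_i$ is preserved by $F$, and $y_i>0$, so $c=(v_\rho)_i>0$ for some $\rho$. The $i$th entry of $F^{kt}(\sum_\rho\rho^{-kt}v_\rho)$ is then at least $1\wedge2^{kt}c$. Hence $y_i\geq1$, a contradiction. \qed

\medskip
\noindent{\em Example 5: the remaining hypotheses.} Main Theorem~\ref{t:core} needs a polyhedral cone even for linear maps. The core of an irrational rotation of a circular cone is the whole cone, while the eigenvectors of its powers lie on the axis.

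Main Theorem~\ref{t:model} does not extend to all polyhedral cones. The rotation by $\pi/3$ of the cone over a regular hexagon has $\sigma_1=6$ and $V(F^2,1)=V(F,1)$, contrary to (iii).

Nor does it extend to all admissible maps of the orthant, as the well-known antichain construction shows (see~\cite{LS}). Arrange the six two-element subsets of $\{1,2,3,4\}$ in a cycle $B\mapsto B^+$, and put
\[
F_i(x)=\tfrac12\|x\|\vee\max_{B\colon i\in B^+}\ \min_{j\in B}x_j.
\]
This map is Lipschitz and has a complete graph, so it is admissible. The vector equal to $1$ on $B$ and to $1/2$ elsewhere has period $6$, which does not divide the order of any permutation of at most four letters.

\end{document}
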